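# Model checks for the volatility under microstructure noise: sharp smoothness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vetter and Dette test a parametric form of the volatility by means of an integrated residual process. For twice differentiable basis functions they estimate this process from noisy data at the rate $n^{-1/4}$. We determine how much smoothness is needed. A functional central limit theorem holds if the basis functions are Lipschitz continuous in the state and Hölder continuous of any order above $1/3$ in time, and no estimator allows a smaller exponent in either variable. The volatility need only be measurable with bounded paths, and it may vanish. The local asymptotic variance is reduced to $8\omega|\sigma_t|^3$. Below the two thresholds we obtain the optimal exponent in the rate of convergence.

*Keywords:* goodness-of-fit test; Hölder continuity; lower bounds; microstructure noise; stable convergence.

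## 1. Introduction

Option prices, hedging strategies and measures of risk all depend on the model chosen for the volatility, and many tests for such models have been developed (see, e.g., Aït-Sahalia [1], Corradi and White [7] or Dette and Podolskij [8]). At high sampling frequencies these tests have to allow for microstructure noise. Vetter and Dette [18] achieved this with the pre-averaging method of Jacod *et al.* [10]. Their main theorem is a central limit theorem for an estimator of the process $N$, the integrated difference between the squared volatility and its projection on given basis functions $h_1(t,X_t),\dots,h_d(t,X_t)$. These functions are required to be twice continuously differentiable.

Later work has mainly concerned the variance and the power. For Gaussian noise with variance $\omega^2$ and deterministic volatility, the smallest possible local variance is $8\omega|\sigma_t|^3$ (Gloter and Jacod [9], Reiß [16]). For the integrated volatility, Jacod and Mykland [11] come close to this bound. Altmeyer and Bibinger [3] attain it when $\sigma$ does not vanish and is either an Itô semimartingale or Hölder continuous of order above $1/2$. Bull [6] obtains nearly optimal detection rates for models which are $C^1$ in time and $C^2$ in the state. Integrals of rough functions of $X$ have been studied for observations without noise (see Altmeyer [2] and the references there).

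To see why smoothness matters, consider the estimation of $\int_0^1h(t,X_t)\sigma_t^2\,dt$ and $\int_0^1h(t,X_t)\,dt$, where $h$ is Hölder continuous of order $\beta\le1$ in time and $\alpha\le1$ in the state. Pre-averaging resolves time at the scale $n^{-1/2}$ and the state at the scale $n^{-1/4}$. This suggests an error of order $n^{-\beta/2}+n^{-\alpha/4}$. We show that the first term can be improved, whereas the exponent in the second cannot. The optimal rate for $N$ is
$$
n^{-\min(\alpha,\,3\beta)/4},\tag{1.1}
$$
except that for $\alpha<\min(1,3\beta)$ our upper and lower bounds differ by the factor $(\log n)^{\alpha/2}$. For $\alpha=1$ and $\beta>1/3$ we obtain the limit theorem of [18] with the smaller variance $8\omega|\sigma_t|^3$, and with no continuity or positivity assumption on $\sigma$. One estimator serves for all $\alpha$ and $\beta$.

Section 2 recalls the testing problem, and Section 3 contains the assumptions and the estimator. The limit theorem and the upper and lower bounds are stated in Section 4. Section 5 shows that time-homogeneous models can be checked without any smoothness in the state, if $N$ is replaced by another process. The proofs are collected in the Appendix.

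## 2. Testing linear hypotheses for the volatility

Let
$$
X_t=X_0+\int_0^ta_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1],
$$
be defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ with $\mathcal F=\mathcal F_1$. The data are $Z_i=X_{t_i}+U_i$, where $t_i=i/n$ and $i=0,\dots,n$. For a known function $h=(h_1,\dots,h_d)^T$ the hypothesis is
$$
H_0:\ \sigma_t^2=\theta^Th(t,X_t)\quad\text{for almost all }t\text{ and some }\theta\in\mathbb R^d .
$$
Write $Q_t(f)=\int_0^tf(s,X_s)\sigma_s^2\,ds$ and
$$
B_t=\int_0^th(s,X_s)\,ds,\qquad D=\int_0^1hh^T(s,X_s)\,ds,\qquad C=Q_1(h).
$$
The hypothesis holds exactly when the process
$$
N_t=Q_t(1)-B_t^TD^{-1}C\tag{2.1}
$$
vanishes identically.

Theorem 1 in [18] assumes that $h\in C^2$, that $\sigma$ is càdlàg, that the noise has a compactly supported density and that $\det D$ has a negative moment. It gives an estimator of $N$ whose error, multiplied by $n^{1/4}$, converges to
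$$
A(t)=\int_0^1\big\{1_{[0,t]}(s)-B_t^TD^{-1}h(s,X_s)\big\}\gamma_s\,dW'_s.\tag{2.2}
$$
Here $W'$ is a Brownian motion independent of $\mathcal F$, and we use the form of the limit derived in the appendix of [18].

The local variance in [18] can be written as $\gamma_s^2=4\int_0^\infty(\sigma_s^2k-\omega^2k'')^2\,du$, where $k$ is the rescaled autocorrelation function of the pre-averaging weights. This function has compact support, with $k(0)=1$ and $k'(0)=0$. For $\lambda=|\sigma_s|/\omega$, partial integration gives $\int_0^\infty(\sigma_s^2k-\omega^2k'')e^{-\lambda u}du=\omega^2\lambda$. By the Cauchy–Schwarz inequality, that variance is therefore always strictly larger than $8\omega|\sigma_s|^3$.

## 3. Assumptions and construction of the estimator

A *modulus* is a concave nondecreasing function $\mu:[0,\infty)\to[0,1]$, not identically zero, with $\mu(0+)=0$. We use the following conditions.

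**(A)** The processes $a$ and $\sigma$ are progressively measurable with almost surely bounded paths. The $U_i$ are i.i.d. and independent of $\mathcal F$, with $EU_i=0$, $EU_i^2=\omega^2>0$ and $EU_i^4<\infty$.

**(H)** The matrix $D$ is almost surely invertible. There are moduli $\mu_1,\mu_2$ such that on each compact set, for some constant $K$,
$$
|h(s,x)-h(t,y)|\le K\{\mu_1(|s-t|)+\mu_2(|x-y|)\}.
$$

Set
$$
\varepsilon=n^{-1/4},\quad \tau=n^{-3/4},\quad m=\lceil n^{1/2}\rceil,\quad J=\lceil n^{1/16}\rceil,\quad L=\lceil\log n\rceil .
$$
Choose integers $m=i_0<\dots<i_J=n$ whose spacings differ by at most one. Put $T_j=i_j/n$ and $I_j=(T_{j-1},T_j]$. We write $\Delta_iZ=Z_i-Z_{i-1}$ and $\bar Z_i=m^{-1}\sum_{l=1}^mZ_{i-l}$.

We first estimate the path of $X$ by a filter, which is restarted in every block. Let $\kappa(u)=(1+u)e^{-u}$ be the efficient kernel of Barndorff-Nielsen *et al.* [5]. For a gain $\lambda>0$ put $p=\lambda n^{-1/2}$, $w_0=0$ and $w_l=\kappa((l-1)p)-\kappa(lp)$ for $l\ge1$. These weights are nonnegative and sum to one. In block $j$ define
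$$
Y_i=\bar Z_{i_{j-1}}+\sum_{i_{j-1}<l<i}w_{i-l}\,(Z_l-\bar Z_{i_{j-1}}),\qquad i_{j-1}\le i\le i_j.\tag{3.1}
$$
In a term with $t_i\in I_j$, both $Y_{i-1}$ and $Y_i$ refer to block $j$.

As in [11] and [3], the tuning is local and uses a pilot estimator. With the gain $\lambda=1$ let
$$
\hat c_j=\frac1{|I_j|}\sum_{t_i\in I_j}\{(Z_i-Y_{i-1})^2-(Z_i-Y_i)^2\},
$$
and put $\hat c_j=0$ for $j\le0$. With $\hat\omega^2=(2m)^{-1}\sum_{i=1}^m(\Delta_iZ)^2$, define $\lambda_j>0$ by
$$
\lambda_j^2=\frac1{\hat\omega^2L}\Big(1+\sum_{l=j-L}^{j-1}\hat c_l\Big),\quad\text{truncated to }[L^{-2},L^2].\tag{3.2}
$$
From now on block $j$ uses the gain $\lambda_j$. For $s\in(t_{i-1},t_i]\subset I_j$ we set $\hat X_s=Y_{i-1}$ and $\lambda(s)=\lambda_j$.

If $f(s,x)=f_j(x)$ for $s\in I_j$, we estimate $Q_t(f)$ by
$$
\hat Q_t(f)=2\sum_{j=1}^J\ \sum_{t_i\in I_j,\ t_i\le t}\ \int_{Y_{i-1}}^{Y_i}(Z_i-y)f_j(y)\,dy.\tag{3.3}
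$$
We shall see that the error of this statistic involves no derivative of $f$. We apply it to the block averages $\bar h(s,x)=|I_j|^{-1}\int_{I_j}h(u,x)\,du$, $s\in I_j$.

The difference $h-\bar h$ is small but rough in time, and it needs a second statistic. Let $\vartheta_k(i)=(1-|i-km|/m)^+$ and $\chi_k=\vartheta_{k-1}+\vartheta_k+\vartheta_{k+1}$. Let $\mathcal K$ be the set of integers $k$ for which $[(k-2)m,(k+2)m]$ lies in one of the intervals $[i_{j-1},i_j]$. With $\check X_k=\bar Z_{(k-2)m}$, put
$$
\rho_k(i)=\vartheta_k(i)\Big\{\frac1\tau\int_{t_i}^{t_i+\tau}h(u,\check X_k)\,du-\bar h(t_i,\check X_k)\Big\}
$$
and
$$
\hat R=\sum_{k\in\mathcal K}\Big(\sum_i\rho_k(i)\Delta_iZ\Big)\Big(\sum_i\chi_k(i)\Delta_iZ\Big).\tag{3.4}
$$
Only one of the two factors carries rough weights. This is what makes the time resolution $n^{-3/4}$ possible.

Finally, let
$$
\hat B_t=\int_{T_0}^{t\vee T_0}h(s,\hat X_s)\,ds,\qquad \hat D=\int_{T_0}^1hh^T(s,\hat X_s)\,ds,\qquad\hat C=\hat Q_1(\bar h)+\hat R,
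$$
and $\hat N_t=\hat Q_t(1)-\hat B_t^T\hat D^{-1}\hat C$. Any convention may be used if $\hat\omega=0$ or $\hat D$ is singular.

## 4. Goodness-of-fit tests with rough basis functions

Our first result extends and sharpens Theorem 1 in [18]. Stable convergence is always meant with respect to $\mathcal F$, and from now on
$$
\gamma_s^2=8\omega|\sigma_s|^3 .\tag{4.1}
$$

**Theorem 1.** *Assume (A) and (H) with $\mu_1(\delta)=o(\delta^{1/3})$ as $\delta\to0$ and $\mu_2(\delta)=\delta\wedge1$. Then $n^{1/4}(\hat N-N)$ converges stably in $D[0,1]$ to the process (2.2), with $\gamma$ given by (4.1).*

Critical values can be simulated. Put $\hat\gamma_s^2=8\hat\omega^4\lambda(s)^3$ and, with $W'$ independent of the data,
$$
A_n^*(t)=\int_{T_0}^1\{1_{[0,t]}(s)-\hat B_t^T\hat D^{-1}h(s,\hat X_s)\}\hat\gamma_s\,dW_s'.
$$
Lemmas 1 and 2 in the Appendix and Doob's inequality give $\sup_t|A_n^*(t)-A(t)|\to0$ in probability.

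Under $H_0$ with $\theta\ne0$ the set $\{s:\sigma_s\ne0\}$ has positive measure. On this set the functions $1_{[0,t]}$ span a space of infinite dimension, so $A$ is not degenerate. The conditional law of $\sup|A|$ is then continuous (Tsirelson [17]). Hence the test which compares $n^{1/4}\sup|\hat N|$ with the conditional quantiles of $\sup|A_n^*|$ has the correct asymptotic level. It is consistent on the event $\{N\not\equiv0\}$.

The same estimator applies to all continuous basis functions.

**Theorem 2.** *Under (A) and (H),*
$$
\sup_{t\le1}|\hat N_t-N_t|=O_P\big(n^{-1/4}+\mu_1(n^{-3/4})+\mu_2(n^{-1/4})\big).
$$

The next result is the converse. It concerns a single basis function and a single process $X$, neither of which depends on $n$.

**Theorem 3.** *Let $\mu$ be a modulus, let $r_n>0$, and let the noise be standard normal. Consider the cases*

*(a) $\limsup_n r_n\,\mu(n^{-3/4})=\infty$;*

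*(b) $r_n\le n^{1/4}$ and $\limsup_n r_n\,\mu\big(n^{-1/4}(\log n)^{-1/2}\big)=\infty$.*

*In each case there exist a function $h$ with values in $[1,3]$ and modulus of continuity at most $2\mu$, and a process $X$ with $a=0$ and càdlàg volatility $\sigma^2\in[1/2,3/2]$, such that*
$$
r_n\sup_{t\le1}|\tilde N^n_t-N_t|
$$
*is not bounded in probability for any sequence of estimators $\tilde N^n$. In case (a) the function $h$ depends only on $t$, and in case (b) only on $x$.*

Thus Theorem 1 fails for every estimator if the time exponent is below $1/3$ or the state exponent is below $1$. Theorems 2 and 3, together with the parametric bound $n^{-1/4}$ of [9], give (1.1). For functions which are Lipschitz in the state, a time modulus $\mu_1$ guarantees the rate $n^{-1/4}$ if and only if $\mu_1(\delta)=O(\delta^{1/3})$.

We do not determine the exact logarithmic factor in the state variable. We also make no claim that (4.1) is the smallest variance for a given non-Gaussian noise law.

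## 5. Nonlinear and discontinuous hypotheses

The obstacle in Theorem 3(b) is the term $B_t$. Integrals with respect to $\sigma_s^2\,ds$ are not affected by it. For a function $g$ of the state alone, put $g^\varepsilon(x)=\frac12\int_{-1}^1g(x+\varepsilon u)\,du$.

**Theorem 4.** *Assume (A), and that almost surely $\sigma_s\neq0$ for almost all $s$.*

*(a) For every locally bounded Borel function $g$, stably in $D[0,1]$,*
$$
n^{1/4}\{\hat Q_t(g^\varepsilon)-Q_t(g)\}\longrightarrow\int_0^tg(X_s)\gamma_s\,dW_s'.
$$

*(b) Let $\Theta\subset\mathbb R^d$ be compact. Let $g_\theta(x)$ be Borel in $x$ and $C^{d+1}$ in $\theta$ near $\Theta$, and let the function and these derivatives be locally bounded in $(x,\theta)$. Then*
$$
\sup_{\theta\in\Theta}\sup_{t\le1}|\hat Q_t(g_\theta^\varepsilon)-Q_t(g_\theta)|=O_P(n^{-1/4}).
$$

Consider the hypothesis that $\sigma_t^2=1/g_\theta(X_t)$ for some $\theta\in\Theta$, with $g_\theta>0$ as in (b). This includes models in which the volatility jumps at known price levels. The hypothesis states that, for some $\theta$, $Q_t(g_\theta)=t$ for all $t$. We therefore use
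$$
S_n=\inf_{\theta\in\Theta}\frac{n^{1/4}\sup_t|\hat Q_t(g^\varepsilon_\theta)-t|}{\big(\int_{T_0}^1g_\theta^\varepsilon(\hat X_s)^2\hat\gamma_s^2\,ds\big)^{1/2}} .
$$
At the true parameter the ratio converges in law to $\sup_{t\le1}|W'_t|$, by (a) and a time change. The quantiles of this law give a possibly conservative test. By (b), $S_n$ grows at least like $n^{1/4}$ on the event where the hypothesis fails.

## Appendix: Proofs

### A.1. Preliminaries

The errors of $\hat Q,\hat R,\hat B$ and $\hat D$ may be studied after localisation. Truncating $X_0$, $a$ and $\sigma$ at a large level changes nothing on an event in $\mathcal F$ of probability close to one. So we assume that they are bounded. By Lemma 2, which does not involve $h$, we may then multiply $h$ or $g$ by a smooth cut-off in $x$. Thus these functions have compact support, and the inequality in (H) holds globally. The matrix $D$ is inverted only after the localisation has been removed.

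We may write $U_i=U(t_i)$ for an i.i.d. family indexed by the rationals. Let $(\mathcal G_t)$ be the right-continuous filtration generated by $\mathcal F_t$ and the noise up to time $t$. Then $\lambda_j$ is $\mathcal G_{T_{j-1}}$-measurable, and $Y_i$ is $\mathcal G_{t_{i-1}}$-measurable for $t_i\in I_j$.

The letters $K$ and $c$ denote positive constants, and $\Lambda$ denotes a constant times a power of $L$. All may change from line to line. Convergence *in measure* refers to $ds\otimes P$.

We need Krylov's estimate in the form
$$
E\int_0^1|\sigma_s|^{2/3}F(s,X_s)\,ds\le K\|F\|_{L^3([0,1]\times\mathbb R)},\qquad F\ge0\text{ Borel}.\tag{A.1}
$$
This is Lemma 4.1 in [13], applied to the planar process $(X,W'')$ and the function $F(s,x)1_{\{|y|\le1\}}$, where $W''$ is an independent Brownian motion.

For $s\in(t_{i-1},t_i]\subset I_j$ put
$$
e_s=X_s-Y_{i-1},\qquad v_s=\sqrt n\,(Y_i-Y_{i-1}),\qquad\delta_j=X_{T_{j-1}}-\bar Z_{i_{j-1}} .
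$$
Integrals involving $e$, $v$ or $\lambda(\cdot)$ start at $T_0$. Let $\kappa_n(s,u)=\kappa((i-1-l)^+p)$ for $u\in(t_{l-1},t_l]$. Summation by parts in (3.1) gives
$$
\begin{aligned}
e_s&=\int_{T_{j-1}}^s\kappa_n(s,u)\,dX_u-\sum_l w_{i-1-l}U_l+\kappa_n(s,T_{j-1}+)\,\delta_j,\\
\frac{v_s}{\sqrt n}&=\sum_lw_{i-l}\Delta_lX+\sum_l(w_{i-l}-w_{i-1-l})U_l+w_{i-1-i_{j-1}}\delta_j,
\end{aligned}\tag{A.2}
$$
with sums over $i_{j-1}<l<i$. We have $\kappa'(0)=0$, $\int_0^\infty\kappa^2=5/4$ and $\int_0^\infty\kappa'^2=\int_0^\infty\kappa''^2=1/4$. Hence, up to factors $1+O(p)$,
$$
\sum_{l\ge0}\kappa(lp)^2=\frac5{4p},\qquad\sum_{l\ge1} w_l^2=\frac p4,\qquad\sum_{l\ge1}(w_l-w_{l-1})^2=\frac{p^3}4 .\tag{A.3}
$$
In each series the terms with $l\ge q$ make up a fraction at most $Ke^{-qp}$. Since $E\delta_j^4\le K\varepsilon^4$, the Burkholder–Davis–Gundy inequality, applied conditionally on $\mathcal G_{T_{j-1}}$, yields
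$$
E\big[(e_s^4+v_s^4)1_{\{\eta\le\lambda(s)\le1/\eta\}}\big]\le K\eta^{-6}\varepsilon^4,\qquad0<\eta\le1.\tag{A.4}
$$
The choice $\eta=1/L$ gives $E(e_s^4+v_s^4)\le\Lambda\varepsilon^4$. For the pilot filter the bound is $K\varepsilon^4$.

The basic tool is an exact identity. For bounded continuous $f_j$, consider the Bregman divergence $\mathcal B(x,y)=2\int_y^x(x-u)f_j(u)\,du$. The $i$th term of (3.3) equals
$$
\mathcal B(X_{t_i},Y_{i-1})-\mathcal B(X_{t_i},Y_i)+2U_i\int_{Y_{i-1}}^{Y_i}f_j .
$$
Let $\phi^n_s$ be the mean value of $f_j$ between $Y_{i-1}$ and $X_s$, and let $\psi^n_s$ be its mean value between $Y_{i-1}$ and $Y_i$. Apply Itô's formula to $\mathcal B(X_s,Y_{i-1})$ on $[t_{i-1},t_i]$. The $i$th term becomes
$$
\int_{t_{i-1}}^{t_i}f_j(X_s)\sigma_s^2\,ds+2\int_{t_{i-1}}^{t_i}\phi^n_se_s\,dX_s+\frac{2}{\sqrt n}\psi^n_{t_i}v_{t_i}U_i+\mathcal B(X_{t_{i-1}},Y_{i-1})-\mathcal B(X_{t_i},Y_i).\tag{A.5}
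$$
The last two terms telescope within each block, and $|\mathcal B(x,y)|\le\|f_j\|_\infty(x-y)^2$. Such telescoping sums, like the summation inequality in the next proof, are familiar from online prediction (see Auer *et al.* [4]).

### A.2. Properties of the filter

**Lemma 1.** *We have $\lambda(s)\to|\sigma_s|/\omega$ in measure. With probability tending to one, $\max_j\lambda_j\le K$ and*
$$
\int\frac{\sigma_s^2}{\lambda(s)}1_{\{\lambda(s)<\eta\}}\,ds\le K\eta\qquad\text{for all }\eta>0 .
$$

**Proof.** Let $c_j=|I_j|^{-1}\int_{I_j}\sigma_s^2\,ds$, and $c_j=0$ for $j\le0$. By (A.4) and (A.5) for the pilot filter, $E|\hat c_j-c_j|\le KJ\varepsilon$. Hence $E\max_j|\hat c_j-c_j|\le Kn^{-1/8}$. Also $\hat\omega\to\omega$ in probability. We may therefore work on the event where $\max_j|\hat c_j-c_j|\le L^{-2}$ and $|\hat\omega/\omega-1|\le1/2$.

On this event, for large $n$, the truncation in (3.2) is inactive and $\lambda_j\le K$. The first claim follows from Lebesgue's differentiation theorem, because $L\to\infty$ and $L/J\to0$.

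Since the $c_j$ are bounded, the summand $1$ in (3.2) gives $\lambda_j^2\ge(KL)^{-1}\sum_{l=j-L}^jc_l$. Split the indices into consecutive groups of size at most $L$, all but the last of size $L$. Let $s_j$ be the sum of the $c_l$ from the start of the group up to and including $j$. Then $\lambda_j^2\ge s_j/(KL)$. As $c_j/\sqrt{s_j}\le2(\sqrt{s_j}-\sqrt{s_j-c_j})$, we obtain within each group
$$
\sum_{j:\lambda_j<\eta}\frac{c_j}{\lambda_j}\le\sqrt{KL}\sum_{j:\,0<s_j\le KL\eta^2}\frac{c_j}{\sqrt{s_j}}\le2KL\eta .
$$
There are at most $J/L+1$ groups, and $|I_j|\le2/J$. ∎

**Lemma 2.** *Let $\mathcal E_n$ be the supremum of all the quantities $|e_s|$, $|Y_i-X_{t_i}|$ and $|\bar Z_i-X_{t_i}|$. Then $\mathcal E_n=O_P(n^{-1/5})$.*

**Proof.** With probability tending to one, $\max_i|U_i|\le n^{1/4}$. The variables truncated at this level have mean $O(n^{-3/4})$. Take nonnegative weights with sum at most one and maximum at most $Ln^{-1/2}$. By Bernstein's inequality, the weighted sum of the truncated variables exceeds $n^{-1/5}$ in absolute value with probability at most $2\exp(-cn^{1/20}/L)$. This applies to the noise in $\bar Z_i$. Conditionally on $\mathcal G_{T_{j-1}}$, it also applies to $\sum_lw_{i-l}U_l$ in (3.1). A union bound covers all these sums.

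The paths of $X$ are Hölder continuous of order $0.45$. This gives the claim for $\bar Z_i$, and hence for $\max_j|\delta_j|$. Apart from the noise sum, $|Y_i-X_{t_i}|$ is at most $|\delta_j|$ plus the Hölder constant times
$$
\sum_lw_l(l/n)^{0.45}\le K(np)^{-0.45}=o(n^{-1/5}).
$$
The bound for $e_s$ follows from that for $Y_{i-1}$. ∎

**Lemma 3.** *Let $\phi^n$ be uniformly bounded measurable processes which converge in measure to $\phi$. Then, uniformly in $t$ and in probability,*
$$
\frac1\varepsilon\int_0^t\phi^ne\,ds\to0,\qquad
\frac1{\varepsilon^2}\int_0^t\phi^ne^2\,ds\to\frac{3\omega}2\int_0^t\phi|\sigma|\,ds,\qquad
\frac1{\varepsilon^2}\int_0^t\phi^nv^2\,ds\to\frac1{2\omega}\int_0^t\phi|\sigma|^3\,ds .
$$

**Proof.** Let $\zeta_j$ be the integral over $I_j$ of any one of
$$
\frac{e_s}\varepsilon,\qquad\frac{e_s^2}{\varepsilon^2}-\frac{5\sigma_s^2}{4\lambda_j}-\frac{\omega^2\lambda_j}4,\qquad\frac{v_s^2}{\varepsilon^2}-\frac{\sigma_s^2\lambda_j}4-\frac{\omega^2\lambda_j^3}4 .
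$$
We claim that
$$
E\big|E[\zeta_j\mid\mathcal G_{T_{j-1}}]\big|\le\Lambda\varepsilon,\qquad E\zeta_j^2\le\Lambda J^{-2}.\tag{A.6}
$$
The second bound follows from (A.4).

For the first, consider (A.2). The parts of $e$ and $v$ which come from the drift and from $\delta_j$ have expected squared $L^2(I_j)$-norm at most $\Lambda\varepsilon^4$. By the Cauchy–Schwarz inequality, removing them changes $\zeta_j$ by at most $\Lambda\varepsilon$ in $L^1$.

The Brownian part and the noise part are conditionally centred and uncorrelated. The conditional mean of the integrated square of the Brownian part of $e$ is that of
$$
\int_{I_j}\sigma_u^2\int_u^{T_j}\kappa_n(s,u)^2\,ds\,du=\frac{5\varepsilon^2}{4\lambda_j}\int_{I_j}\sigma_u^2\,du+O(\Lambda\varepsilon^4).
$$
Here we used (A.3) and the tail bound following it. In the same way, with errors $O(\Lambda\varepsilon^4)$, the noise part of $e$ contributes $\varepsilon^2\omega^2\lambda_j|I_j|/4$. The two parts of $v$ contribute $\varepsilon^2\lambda_j\int_{I_j}\sigma^2/4$ and $\varepsilon^2\omega^2\lambda_j^3|I_j|/4$. This proves (A.6).

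By orthogonality of martingale differences, for any events $A_j\in\mathcal G_{T_{j-1}}$,
$$
E\Big|\sum_{j:T_j\le t}1_{A_j}\zeta_j\Big|\le\Lambda(J\varepsilon+J^{-1/2})\to0.\tag{A.7}
$$
An incomplete block contributes at most $\Lambda/J$ in $L^1$.

Take $A_j=\Omega$. Lemma 1 allows us to pass to the limit $\lambda=|\sigma|/\omega$ in the centring terms, and its last assertion controls the term $\sigma^2/\lambda$. This proves the lemma for $\phi^n=1$ and fixed $t$. Uniformity in $t$ follows from monotonicity in the last two statements. In the first it follows from $|\int_s^te|\le|t-s|^{1/2}(\int e^2)^{1/2}$. The lemma therefore holds for random step functions on a fixed partition.

Now take $A_j=\{\lambda_j<\eta\}$ with $\eta\le1$. Then (A.7) and Lemma 1 give
$$
\varepsilon^{-2}\int(e^2+v^2)1_{\{\lambda<\eta\}}\,ds\le K\eta+o_P(1).
$$
Let $\phi'$ be the average of $\phi$ over the intervals of a dyadic partition. For small $\eta$, Lemma 1 and (A.4) yield
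$$
\varepsilon^{-2}\int|\phi^n-\phi'|(e^2+v^2)\,ds\le K\eta+o_P(1)+\xi_n\|\phi^n-\phi'\|_{L^2[0,1]},
$$
where $E\xi_n^2\le K\eta^{-6}$. Let $n\to\infty$, then refine the partition, and finally let $\eta\to0$. For the first statement the Cauchy–Schwarz inequality gives the corresponding approximation directly. ∎

### A.3. Proofs of Theorems 1 and 2

The main step is the following limit theorem for (3.3).

**Lemma 4.** *Let $f^n(s,x)$ be uniformly bounded vector-valued functions, continuous in $x$ and constant in $s$ on each block. Let $\phi$ be progressively measurable. Suppose that for every $M$*
$$
\sup_{|y-X_s|\le M\varepsilon}|f^n(s,y)-\phi_s|\to0\quad\text{in measure}.
$$
*Then $\varepsilon^{-1}\{\hat Q_t(f^n)-Q_t(f^n)\}\to\int_0^t\phi_s\gamma_s\,dW'_s$ stably in the Skorokhod space.*

**Proof.** We have $\int(e^2+v^2)=O_P(\varepsilon^2)$ by Lemma 3. So the mean values $\phi^n$ and $\psi^n$ in (A.5) converge to $\phi$ in measure.

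The telescoping terms, the interval $[0,T_0]$ and the rounding of $t$ contribute at most $K(J\mathcal E_n^2+\varepsilon^2)=o_P(\varepsilon)$. The drift term $2\int_0^t\phi^nea\,ds$ is $o_P(\varepsilon)$ uniformly in $t$, by Lemma 3. We are left with the martingale differences
$$
\xi_i=\frac2\varepsilon\int_{t_{i-1}}^{t_i}\phi^n_se_s\sigma_s\,dW_s+\frac2{\varepsilon\sqrt n}\psi^n_{t_i}v_{t_i}U_i .
$$
Write $E_{i-1}$ for conditional expectation given $\mathcal G_{t_{i-1}}$. By Theorem IX.7.28 in Jacod and Shiryaev [12], it suffices to show that, in probability,
$$
\sum_{i\le nt}E_{i-1}\xi_i\xi_i^T\to\int_0^t\phi\phi^T\gamma^2ds,\qquad\sum_iE_{i-1}|\xi_i|^4\to0,\qquad\sum_{i\le nt}E_{i-1}[\xi_i\Delta_i\mathcal M]\to0,
$$
where $\mathcal M$ is $W$ or any bounded martingale orthogonal to $W$.

The second condition holds because $E|\xi_i|^4\le\Lambda n^{-2}$. In the first condition, and in the third for $\mathcal M=W$, we meet conditional expectations of integrals over $(t_{i-1},t_i]$ with second moments at most $\Lambda n^{-2}$. Dropping these conditional expectations costs $\Lambda n^{-1/2}$ in $L^2$. The first sum thus equals, up to $o_P(1)$,
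$$
\frac4{\varepsilon^2}\int_0^t\phi^n(\phi^n)^T\sigma^2e^2\,ds+\frac{4\omega^2}{\varepsilon^2}\int_0^t\psi^n(\psi^n)^Tv^2\,ds .
$$
By Lemma 3 it converges to $(6+2)\,\omega\int_0^t\phi\phi^T|\sigma|^3ds$. For $\mathcal M=W$ the third sum is $2\varepsilon^{-1}\int_0^t\phi^n\sigma e\,ds+o_P(1)$, which tends to zero.

If $\mathcal M$ is orthogonal to $W$, only the noise part of $\xi_i$ contributes. Its contribution is linear in $\mathcal M$, and for any square integrable martingale it is at most
$$
K\Big(\varepsilon^{-2}\int v^2\Big)^{1/2}\Big(\sum_iE_{i-1}(\Delta_i\mathcal M)^2\Big)^{1/2}.
$$
By approximation in $L^2$, we may assume that $\mathcal M_1$ is bounded and depends only on $\mathcal F$ and finitely many noise variables. Then $E_{i-1}[U_i\Delta_i\mathcal M]=0$ for all but a bounded number of indices. Each remaining term is at most $\Lambda n^{-1/2}$ in $L^1$. ∎

Let $r=h-\bar h$ on $(T_0,1]$, and let $r=\bar h=0$ on $[0,T_0]$. Then $\|r\|_\infty\to0$.

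**Lemma 5.** *We have $\hat R-Q_1(r)=o_P(\varepsilon)+O_P(\mu_1(\tau)+\mu_2(\varepsilon))$. If $\mu_2(\delta)=\delta\wedge1$, the term $\mu_2(\varepsilon)$ may be omitted.*

**Proof.** Put $\varrho=\varepsilon\|r\|_\infty+\mu_1(\tau)$. We have $|\rho_k(i)|\le\|r\|_\infty+K\mu_1(\tau)$ and
$$
|\rho_k(i+1)-\rho_k(i)|\le K\|r\|_\infty/m+K\mu_1(\tau)/(n\tau).
$$
Since $m/(n\tau)^2\le2$, it follows that
$$
\frac1n\sum_i|\rho_k(i)|^2+\sum_i|\rho_k(i+1)-\rho_k(i)|^2\le K\varrho^2 .
$$
The weights $\rho_k$ are measurable with respect to $\mathcal H_k=\mathcal G_{(k-2)m/n}$. After summation by parts in the noise, the two factors in (3.4) therefore have $L^4$-norms at most $K\varrho$ and $K\varepsilon$. Their drift parts are at most $K\varepsilon\varrho$ and $K\varepsilon^2$. As $|\mathcal K|\le\varepsilon^{-2}$, removing the drift changes $\hat R$ by $O_P(\varrho)$.

Now $\rho_k\chi_k=\rho_k$, and the increments of $\rho_k$ and of $\chi_k$ have disjoint supports. The noise therefore produces no bias. That is, the $k$th product without drift, minus
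$$
V_k=\sum_i\rho_k(i)\int_{t_{i-1}}^{t_i}\sigma_s^2\,ds,
$$
has mean zero given $\mathcal H_k$. This difference is $\mathcal H_{k+4}$-measurable and has $L^2$-norm at most $K\varepsilon\varrho$. Consequently $\hat R=\sum_kV_k+O_P(\varrho)$.

The functions $\vartheta_k$, $k\in\mathcal K$, sum to one except at $O(Jm)$ indices. Hence
$$
\sum_kV_k-Q_1(r)=F_n+O(\mu_1(\tau)+J\varepsilon^2),
$$
where $J\varepsilon^2=o(\varepsilon)$ and
$$
F_n=\sum_{k\in\mathcal K}\int\vartheta_k(\lceil ns\rceil)\{r(s,\check X_k)-r(s,X_s)\}\sigma_s^2\,ds .
$$
On the range of integration $E|\check X_k-X_s|^2\le K\varepsilon^2$. By concavity, $E|F_n|\le K\mu_2(\varepsilon)$.

In the Lipschitz case, split according to whether $|\check X_k-X_s|$ exceeds $M\varepsilon$. With (A.1) we get
$$
\frac{E|F_n|}{\varepsilon}\le\frac KM+E\int_0^1\sigma_s^2\int_{-M}^M|\partial_xr(s,X_s+\varepsilon u)|\,du\,ds\le\frac KM+KM\|\partial_xr\|_{L^3}.
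$$
On the blocks, $\partial_xr$ is the difference between $\partial_xh\in L^3$ and its block averages in time. It tends to zero in $L^3$. Letting $n\to\infty$ and then $M\to\infty$ gives $F_n=o_P(\varepsilon)$. ∎

**Lemma 6.** *The errors $\sup_t|\hat B_t-B_t|$ and $|\hat D-D|$ are $O_P(\mu_2(\varepsilon))$. If $\mu_2(\delta)=\delta\wedge1$, they are $o_P(\varepsilon)$.*

**Proof.** Let $g$ be a component of $h$ or $hh^T$. Up to $O(\varepsilon^2)$, the error is $\int_0^t\{g(s,X_s-e_s)-g(s,X_s)\}\,ds$. Jensen's inequality and $\int|e|=O_P(\varepsilon)$ give the first claim.

In the Lipschitz case write the integrand as $-\phi^n_se_s$, with a bounded difference quotient $\phi^n_s$. If $e_s=0$, let $\phi^n_s=\partial_xg(s,X_s)$ where this exists, and zero otherwise. The points at which $g$ is not differentiable in $x$ form a Lebesgue null set. By (A.1) and Lemma 2, $\phi^n_s1_{\{\sigma_s\ne0\}}$ therefore converges in measure. The first statement of Lemma 3 shows that the set $\{\sigma\ne0\}$ contributes $o_P(\varepsilon)$. The second gives $\int e^21_{\{\sigma=0\}}=o_P(\varepsilon^2)$, which settles the complement. ∎

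We can now prove both theorems. Lemma 4 applies to $f^n=(1,\bar h^T)^T$ with $\phi_s=(1,h(s,X_s)^T)^T$. Moreover $C=Q_1(\bar h)+Q_1(r)+O(\varepsilon^2)$. Theorem 2 follows from Lemmas 4–6 and the invertibility of $D$.

Under the assumptions of Theorem 1 we have $\mu_1(\tau)=o(\varepsilon)$. Lemmas 5 and 6 then give, uniformly in $t$,
$$
\hat N_t-N_t=\hat Q_t(1)-Q_t(1)-B_t^TD^{-1}\{\hat Q_1(\bar h)-Q_1(\bar h)\}+o_P(\varepsilon).
$$
Since $B$ and $D$ are $\mathcal F$-measurable, Theorem 1 follows from the stable convergence in Lemma 4. ∎

### A.4. Proof of Theorem 3

In both cases $X_0=0$, and the volatility contains a sequence of independent fair coin tosses, measurable with respect to $\mathcal F_0$. At a suitable sample size $n_l$ the data say almost nothing about the $l$th toss. An estimator with error $O_P(1/r_n)$ would nevertheless reveal it.

**Case (a).** Choose $n_l\uparrow\infty$ such that the numbers $\nu_l=2\pi\lceil n_l^{3/4}\rceil$ are distinct and $r_{n_l}\mu(1/\nu_l)\ge8^l$. With $b_l=2^{-l}\mu(1/\nu_l)$ and independent uniform signs $\xi_l$, set
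$$
h(t)=2+\sum_{l\ge1}b_l\cos(\nu_lt),\qquad\sigma_t^2=1+\sum_{l\ge1}2^{-l-1}\xi_l\cos(\nu_lt).
$$
Concavity gives $\mu(1/\nu)\min(1,\nu\delta)\le\mu(\delta)$, so $h$ has modulus at most $2\mu$. By orthogonality,
$$
N_1=1-\frac2D\Big(2+\sum_l2^{-l-2}b_l\xi_l\Big),
$$
where $D\le9$ is deterministic. Changing $\xi_l$ thus changes $N_1$ by at least $2^l/(9r_{n_l})$. Given the other signs, an estimator with error $O_P(1/r_n)$ would identify $\xi_l$ with probability tending to one.

Fix the other signs and let $n=n_l$. Let $\Sigma_\pm$ be the covariance matrices of the centred Gaussian vector $(Z_1,\dots,Z_n)$ for $\xi_l=\pm1$. The observation $Z_0$ is pure noise. Let $\mathbf T=(1_{\{j\le i\}})_{i,j}$ and $\Sigma_0=I+\mathbf T\mathbf T^T/n$, so that $\Sigma_\pm\ge\Sigma_0/2$. With $G=\operatorname{diag}(\sin(\nu_lt_i)/\nu_l)$ we have
$$
\Sigma_+-\Sigma_-=2^{-l}(\mathbf TG+G\mathbf T^T-G).
$$
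The $j$th largest eigenvalue of $\mathbf T\mathbf T^T$ is at most $4n^2/j^2$ (Lemma A.1 in Munk and Schmidt-Hieber [15]). In the Hilbert–Schmidt norm it follows that
$$
\|\Sigma_0^{-1/2}\mathbf T\|^2\le\sum_j\min(n,4n^2/j^2)\le Kn^{3/2}.
$$
As $\Sigma_0\ge I$, we obtain
$$
\|\Sigma_+^{-1/2}(\Sigma_+-\Sigma_-)\Sigma_+^{-1/2}\|\le K2^{-l}(n^{3/4}+n^{1/2})/\nu_l\le K2^{-l}.
$$
Once this norm is below $1/2$, its square bounds the Kullback–Leibler divergence. The total variation distance of the two laws therefore tends to zero, uniformly in the other signs. This is a contradiction.

**Case (b).** Put
$$
\ell_l=n_l^{-1/2},\qquad M_l=\lceil12\log n_l\rceil,\qquad\nu_l=(M_l/\ell_l)^{1/2},\qquad b_l=2^{-l}\mu(1/\nu_l).
$$
Choose the $n_l$ inductively such that
$$
r_{n_l}\mu(1/\nu_l)\ge16^l,\qquad\nu_{l+1}\ge2\nu_l,\qquad\mu(1/\nu_{l+1})\le1/n_l .
$$
Since $r_n\le n^{1/4}$, this forces $\ell_l\le256^{-l}$. Let $h(x)=2+\sum_{l\ge1}b_l\cos(\nu_lx)$. Let $\varphi_l$ be independent and uniform on $\{0,\pi\}$.

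Starting at time $1-2^{-l}$, place $\lfloor2^{-l-1}/(3\ell_l)\rfloor$ consecutive *cycles of level $l$*, each of length $3\ell_l$. Set $\sigma=1$ outside all cycles, and also on the first and last third of each cycle. Divide the middle third into $M_l$ steps of length $\nu_l^{-2}$. At the start $s$ of a step, draw $\xi=\pm1$ with conditional probabilities
$$
\tfrac12\{1\pm\cos(\nu_lX_s+\varphi_l)\},
$$
and set $\sigma^2=1+2^{-l}\xi$ during that step. This defines $X$ recursively. The volatility is adapted and càdlàg, and $\sigma_{1-}=1$.

Fix $l$, let $n=n_l$, and drop the index $l$. Consider a cycle $[u,u+3\ell]$ with $X_u=x$ and a given phase $\varphi$. Put
$$
V=X_{u+\ell},\qquad y=\nu V+\varphi\pmod{2\pi},\qquad\Xi_s=X_s-V\quad(u+\ell\le s\le u+3\ell).
$$
Then $V\sim\mathcal N(x,\ell)$. The conditional law of $\Xi$ and of the signs $\xi$ depends on $(V,\varphi)$ only through $y$.

*Step 1: the phase is hidden.* Let $\mathcal T$ consist of $y$, the signs, the path $\Xi$ on the middle third, and the Brownian bridges of $X$ on the outer thirds. Let $\mathcal O$ consist of $X_{u+3\ell}$ and the observations taken in $(u,u+3\ell]$. With respect to a measure which does not depend on $\varphi$, the pair $(\mathcal T,\mathcal O)$ has the density
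$$
\frac1\nu\sum_{z:\ \nu z+\varphi\equiv y\ (\mathrm{mod}\ 2\pi)}F(z).
$$
Here $F(z)$ is the $\mathcal N(x,\ell)$ density at $z$, multiplied by the conditional density of $\mathcal O$ given $V=z$ and $\mathcal T$.

For fixed $\mathcal T$ and fixed endpoints of the cycle, each $X_s$ is an affine function of $V$ with slope in $[0,1]$. So $F$ is a multiple of a normal density in $z$, with inverse variance at most $2/\ell+3n\ell+1\le6\sqrt n$. By Poisson summation, as in the smoothing lemma of Micciancio and Regev [14], the density equals
$$
\frac1{2\pi}\int F(z)\,dz\,\big\{1+O(e^{-M/12})\big\},
$$
uniformly in all arguments. The laws for $\varphi=0$ and $\varphi=\pi$ thus differ by $O(1/n)$ in total variation, uniformly in $x$.

Let $\mathcal I_l$ consist of all the data, all the signs $\xi$, the path of $X$ outside the cycles of level $l$, and the values of $X$ at the endpoints of these cycles. There are at most $\sqrt n$ such cycles, and the evolution outside them does not involve $\varphi_l$. Coupling the cycles successively shows that the laws of $\mathcal I_l$ given $\varphi_l=0$ and given $\varphi_l=\pi$ differ by $O(n^{-1/2})$ in total variation.

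*Step 2: the phase affects $B_1$.* Let
$$
H_\varphi(x)=E\Big[\int_u^{u+3\ell}h(X_s)\,ds\ \Big|\ X_u=x,\ \varphi_l=\varphi\Big].
$$
We claim that, uniformly in $x$,
$$
H_\pi(x)-H_0(x)\ge c\,2^{-l}b_l\,\ell-K\ell/n.\tag{A.8}
$$
The constant term of $h$ and the first third of the cycle do not contribute to the difference. The frequencies above $\nu$ contribute $O(\ell/n)$, because $\sum_{l'>l}b_{l'}\le1/n$.

For a frequency $\nu'\le\nu/2$ and $s\ge u+\ell$, let $\Psi_q$, $q\in\mathbb Z$, be the Fourier coefficients of $y\mapsto E[e^{\mathrm i\nu'\Xi_s}\mid y]$. Then $|\Psi_q|\le1$ and
$$
Ee^{\mathrm i\nu'X_s}=\sum_q\Psi_q\,e^{\mathrm iq\varphi}\,e^{\mathrm i(\nu'+q\nu)x-(\nu'+q\nu)^2\ell/2}.
$$
The term $q=0$ does not depend on $\varphi$, and the other terms sum to $O(e^{-M/8})$. So the lower frequencies also contribute $O(\ell/n)$.

For the frequency $\nu$, write $\cos(\nu X_s)=\cos\varphi\,\cos\Phi_s$ with $\Phi_s=y+\nu\Xi_s$. The law of $y$ is within $O(e^{-M/2})$ of the uniform law in total variation. At a cost of $O(\ell/n)$ we may take it to be uniform. If $s$ is the start of a step, $\eta=2^{-l}$ and $0\le z\le1$, then
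$$
E\cos\Phi_{s+z/\nu^2}=e^{-z/2}\big\{\cosh(\eta z/2)\,E\cos\Phi_s-\sinh(\eta z/2)\,E\cos^2\Phi_s\big\}.
$$
At the first step $E\cos\Phi_s=0$ and $E\cos^2\Phi_s=1/2$. Each step adds to $\Phi$ a conditionally centred normal variable with variance at least $1/2$. So at the later steps $|E\cos2\Phi_s|\le e^{-1}$, and $E\cos^2\Phi_s\ge1/4$. By induction $E\cos\Phi_s\le0$, and the last display is at most $-c\eta z$. On the last third of the cycle the mean of $\cos\Phi_s$ stays nonpositive. Therefore
$$
\int_{u+\ell}^{u+3\ell}E\cos\Phi_s\,ds\le-c\eta\ell,
$$
which proves (A.8).

Let $\mathcal S_\varphi=\sum_uH_\varphi(X_u)$, where $u$ runs over the starting times of the cycles of level $l$. Both $\mathcal S_0$ and $\mathcal S_\pi$ are functions of $\mathcal I_l$. By (A.8), for large $l$,
$$
\mathcal S_\pi-\mathcal S_0\ge c\,8^{-l}\mu(1/\nu_l)-K/n\ge c\,2^l/r_n .
$$
Let $\mathcal S$ be the integral of $h(X_s)$ over these cycles. Then $\mathcal S-\mathcal S_{\varphi_l}$ is a sum of at most $1/\ell$ martingale differences of size $O(\ell)$. Hence
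$$
\mathcal S-\mathcal S_{\varphi_l}=O_P(n^{-1/4})=O_P(1/r_n).
$$

*Step 3: conclusion.* Since $\sigma=1$ on $[0,1/2]$, formula (2.1) gives
$$
B_1=B_{1/2}\,\frac{Q_1(1)-N_1}{1/2-N_{1/2}},
$$
and the denominator equals $B_{1/2}C/D\ge1/36$. The quantities $B_{1/2}$, $Q_1(1)$ and $B_1-\mathcal S$ are functions of $\mathcal I_l$. An estimator of $N$ with uniform error $O_P(1/r_n)$ would therefore give a function of $\mathcal I_l$ within $O_P(1/r_n)$ of $\mathcal S$. Choosing the nearer of $\mathcal S_0$ and $\mathcal S_\pi$ would identify $\varphi_l$ with probability tending to one. This contradicts Step 1. ∎

### A.5. Proof of Theorem 4

By the occupation times formula and the assumption on $\sigma$, almost surely $X_s$ is a Lebesgue point of $g$ for almost all $s$. So Lemma 4 applies with $f^n=g^\varepsilon$ and $\phi_s=g(X_s)$. The same argument and Lemma 1 show that $\int g^\varepsilon(\hat X_s)^2\hat\gamma_s^2\,ds\to\int g(X_s)^2\gamma_s^2\,ds$ in probability, as used in Section 5.

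Let $G$ be a second primitive of $g$, and put $\Gamma=G-G^\varepsilon$. Then $|\Gamma|\le\varepsilon^2\|g\|_\infty$ and $|\Gamma'|\le\varepsilon\|g\|_\infty$. At every Lebesgue point of $g$ we have $\Gamma'/\varepsilon\to0$. The Itô–Tanaka formula gives
$$
Q_t(g)-Q_t(g^\varepsilon)=2\Gamma(X_t)-2\Gamma(X_0)-2\int_0^t\Gamma'(X_s)\,dX_s.\tag{A.9}
$$
By dominated convergence this is $o_P(\varepsilon)$, uniformly in $t$. This proves (a).

For (b), let
$$
\Omega_n=\Big\{\int(e^2+v^2)\,ds<M\varepsilon^2,\ \ \mathcal E_n\le Mn^{-1/5}\Big\}.
$$
By Lemmas 2 and 3, its probability is close to one for large $M$ and $n$. Stop the martingale terms in (A.5) before $\int_0^t(e^2+v^2)\,ds$ exceeds $M\varepsilon^2$. This is possible for the noise term as well, since $v_{t_i}$ is known at time $t_{i-1}$. Doob's inequality, the Cauchy–Schwarz inequality for the drift, and (A.9) then give
$$
E\Big[1_{\Omega_n}\sup_t|\hat Q_t(g^\varepsilon)-Q_t(g)|\Big]\le K_M\,\varepsilon\,\|g\|_\infty
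$$
for every bounded Borel function $g$.

Multiply $g_\theta$ by a smooth cut-off in $\theta$ which equals one on $\Theta$, and expand it in a Fourier series on a large cube. The coefficients $g_q(x)$, $q\in\mathbb Z^d$, satisfy $\|g_q\|_\infty\le K(1+|q|)^{-d-1}$. The estimation error is linear in $g$, so summing the last bound over $q$ proves (b). ∎

## References

[1] Aït-Sahalia, Y. (1996). Testing continuous-time models of the spot interest rate. *Rev. Financ. Stud.* **9** 385–426.

[2] Altmeyer, R. (2021). Approximation of occupation time functionals. *Bernoulli* **27**. arXiv:1706.03418.

[3] Altmeyer, R. and Bibinger, M. (2015). Functional stable limit theorems for quasi-efficient spectral covolatility estimators. *Stochastic Process. Appl.* **125**. arXiv:1401.2272.

[4] Auer, P., Cesa-Bianchi, N. and Gentile, C. (2002). Adaptive and self-confident on-line learning algorithms. *J. Comput. System Sci.* **64** 48–75.

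[5] Barndorff-Nielsen, O.E., Hansen, P.R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. *Econometrica* **76** 1481–1536.

[6] Bull, A.D. (2017). Semimartingale detection and goodness-of-fit tests. *Ann. Statist.* **45**. arXiv:1506.00088.

[7] Corradi, V. and White, H. (1999). Specification tests for the variance of a diffusion. *J. Time Ser. Anal.* **20** 253–270.

[8] Dette, H. and Podolskij, M. (2008). Testing the parametric form of the volatility in continuous time diffusion models—a stochastic process approach. *J. Econometrics* **143** 56–73.

[9] Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Statist.* **5** 225–242.

[10] Jacod, J., Li, Y., Mykland, P.A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. *Stochastic Process. Appl.* **119** 2249–2276.

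[11] Jacod, J. and Mykland, P.A. (2015). Microstructure noise in the continuous case: Approximate efficiency of the adaptive pre-averaging method. *Stochastic Process. Appl.* **125** 2910–2936.

[12] Jacod, J. and Shiryaev, A.N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Berlin: Springer.

[13] Krylov, N.V. (2020). On time inhomogeneous stochastic Itô equations with drift in $L_{d+1}$. *Ukr. Mat. Zh.* **72**. arXiv:2005.08831.

[14] Micciancio, D. and Regev, O. (2007). Worst-case to average-case reductions based on Gaussian measures. *SIAM J. Comput.* **37** 267–302.

[15] Munk, A. and Schmidt-Hieber, J. (2010). Lower bounds for volatility estimation in microstructure noise models. arXiv:1002.3045.

[16] Reiß, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* **39** 772–802.

[17] Tsirelson, B.S. (1975). The density of the distribution of the maximum of a Gaussian process. *Theory Probab. Appl.* **20** 847–856.

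[18] Vetter, M. and Dette, H. (2012). Model checks for the volatility under microstructure noise. *Bernoulli* **18** 1421–1447.
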